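# Random geodesics and bounded Bredon cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li characterized relative hyperbolicity by the surjectivity of the comparison map from bounded Bredon cohomology. We give a short proof whose only input from hyperbolic geometry is the Morse lemma. If the edges of the coned-off Cayley graph are given independent random lengths, then a geodesic triangle is a tripod up to a bounded expected number of edges. This replaces the constructions of Mineyev and Mineyev–Yaman. The proof needs neither Li's torsion-freeness hypothesis nor his finiteness hypothesis. We also prove his characterization of relative amenability directly.

## 1. Introduction

A *normed G-module* is a vector space $V$ over $\mathbb Q$ or $\mathbb R$ with a linear $G$-action and an invariant norm. It need not be complete. An *$n$-cochain* on a $G$-set $S$ is an equivariant map $S^{n+1}\to V$, and the coboundary is the usual alternating sum.

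For a family $\mathcal F$ of subgroups, the cochains on $G/\mathcal F=\coprod_{H\in\mathcal F}G/H$ compute the Bredon cohomology $H^n_{\mathcal F}(G;V)$. The bounded cochains define Li's bounded Bredon cohomology $H^n_{\mathcal F,b}(G;V)$ [Li]. Their inclusion induces the *comparison map*.

Let $G$ be finitely generated and let $\mathcal H$ be a finite set of subgroups. The *coned-off Cayley graph* $\Gamma$ has vertex set
$$S=G\sqcup\coprod_{H\in\mathcal H}G/H.$$
Its edges are those of a locally finite simplicial Cayley graph, together with an edge from each $g$ to each *cone vertex* $gH$. There are finitely many orbits of edges.

As in [Li], $G$ is *hyperbolic relative to* $\mathcal H$ if $\Gamma$ is hyperbolic and *fine*. Fine means that each edge lies on only finitely many circuits (embedded cycles) of each length. The collection $\mathcal H$ is *almost malnormal* if any two distinct cone vertices have finite common stabilizer.

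**Theorem 1.** *Let $G$ be finitely generated, let $\mathcal H$ be a finite almost malnormal collection of subgroups, and let $\mathcal F$ be the family it generates. The following are equivalent.*

1. *$G$ is hyperbolic relative to $\mathcal H$.*
2. *$H^n_{\mathcal F,b}(G;V)\to H^n_{\mathcal F}(G;V)$ is onto for all normed $\mathbb QG$-modules $V$ and all $n\ge2$.*
3. *$H^2_{\mathcal F,b}(G;V)\to H^2_{\mathcal F}(G;V)$ is onto for all normed $\mathbb RG$-modules $V$.*

### Previous results

Mineyev [M1, M2] proved the absolute case for finitely presented groups. His main tool is a homological bicombing of bounded area, built by two nested recursive constructions. Mineyev and Yaman [MY] extended this to the cohomology of group pairs. Franceschini [F] gave another proof for pairs, with a stronger converse. It uses the Groves–Manning bicombing [GM], which is built from Mineyev's.

Li [Li, Theorems 1.4 and 5.4] proved Theorem 1 when $G$ is torsion-free and of type $F_{2,\mathcal F}$. With torsion, he outlined (1)⇔(3) and left the equivalence with (2) open [Li, Remark 5.5].

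For (1)⇒(2), Li imports the ideal complex, its bicombing, and its linear isoperimetric inequalities in all degrees [MY, Theorems 41, 47, 51]. For the converse, he modifies a classifying space and imports the isoperimetric criterion of Franceschini and Martínez-Pedroza [F, MP]. A more recent cohomological criterion for hyperbolicity of graphs [MPSV] also passes through a linear isoperimetric inequality, and assumes a finite homological isoperimetric function.

### What is new

We use none of these results.

- The bicombing is the expectation of a random geodesic. Its area bound comes from the mean of a geometric random variable (Proposition 3).
- The same estimate gives bounded fillings in all degrees by an explicit formula (Lemma 4). Splitting finite graphs into blocks replaces the ideal complex (Lemma 5).
- For the converse, we choose a norm on cycles from which fineness and hyperbolicity can be read off directly. No 2-complex is needed.

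As a result, the hypothesis $F_{2,\mathcal F}$ disappears and Li's question about torsion has a positive answer. Section 6 treats Li's other main result, on amenability, by making the classical averaging argument [J] explicit.

Several ideas are borrowed. Straightening simplices by induction, and using cycles as coefficients, follow Mineyev. Forcing geodesics through a cheap segment is a familiar device in first passage percolation, and Basu and Mj [BM] proved coalescence of random geodesics in hyperbolic groups. I know of no earlier application of this to the comparison map. Testing loops against cochains, including forms $f_1\,df_2$, is in the spirit of Gersten [G] and Wenger [W].

### Textbook inputs

The *length* of an edge path is its number of edges, and $d$ is the graph metric. A path is a *$\lambda$-quasigeodesic* if each subpath has length at most $\lambda$ times the distance between its endpoints.

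**Slimness** (from the Morse lemma, [BH, III.H.1.7–1.8]). In a hyperbolic graph there is an integer $\delta\geq 1$ such that, in every triangle with 2-quasigeodesic sides, each vertex of one side is within $\delta$ of a vertex of another side.

**Blocks** ([D, §3.1]). On the edges of a finite graph, "equal or on a common circuit" is an equivalence relation. The subgraphs formed by its classes are called *blocks*. Distinct blocks share at most one vertex.

## 2. Chains

Give $C_n=\mathbb Q[S^{n+1}]$ the usual boundary $\partial$ and the $\ell^1$-norm. We regard cochains as linear maps on $C_n$, so the coboundary of $c$ is $c\partial$. For two maps $f,f'$ between sets, the prism operator
$$P_{f,f'}(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^i(fx_0,\dots,fx_i,f'x_i,\dots,f'x_n)\tag{P}$$
satisfies $\partial P+P\partial=f'_*-f_*$. It is bounded in each degree, and equivariant if $f$ and $f'$ are.

Consequently, two $G$-sets with $G$-maps in both directions have the same cohomology, bounded cohomology and comparison map. This applies to $G/\mathcal F$ and the vertex set $S$ of $\Gamma$, because vertex stabilizers belong to $\mathcal F$ and each member of $\mathcal F$ fixes a vertex. We therefore work with cochains on $S$.

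The implication (2)⇒(3) is immediate by restriction of scalars.

The alternation
$$\operatorname{Alt}(x_0,\dots,x_n)=x_0\wedge\dots\wedge x_n=\frac1{(n+1)!}\sum_\pi\operatorname{sgn}(\pi)\,(x_{\pi(0)},\dots,x_{\pi(n)})$$
is an idempotent chain map of norm at most 1. It kills tuples with a repeated entry. Its image $A_*\subset C_*$ is the oriented chain complex of the full simplex on $S$, with its usual $\ell^1$-norm.

We identify an edge path $(x_0,\dots,x_\ell)$ with the chain $\sum_i x_i\wedge x_{i+1}$. The *mesh* of a chain is the largest diameter of a simplex in its support.

## 3. Random triangles are almost tripods

In this section and the next, $\Gamma$ is hyperbolic and fine. An *arc* is an edge path without repeated vertices. Let $E_\ell(x,y)$ be the set of edges lying on arcs of length at most $\ell$ from $x$ to $y$. The following consequence of fineness is well known.

**Lemma 2.** *There is a function $N$ with $|E_\ell(x,y)|\le N(\ell)$ for all $x,y$.*

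*Proof.* Fix one such arc $\gamma$, if there is any. Suppose an edge $e$ lies on another such arc but not on $\gamma$. Follow that arc from $e$ in both directions until it first meets $\gamma$, and close up along $\gamma$. This gives a circuit of length at most $2\ell$ containing $e$ and an edge of $\gamma$. The number of such circuits through an edge is finite, and is uniformly bounded because there are finitely many orbits of edges. ∎

Give the edges independent random *weights*, uniformly distributed in $[1,2]$. The resulting path metric $d_\omega$ satisfies $d\le d_\omega\le2d$.

A path of least weight from $x$ to $y$ exists, since we need only compare the finitely many arcs of length at most $2d(x,y)$. Almost surely it is unique for all pairs $x,y$. Denote it by $[x,y]$. Its subpaths also have least weight, so it is a 2-quasigeodesic. As chains, $[y,x]=-[x,y]$. The words "geodesic" and "distance" will continue to refer to $d$.

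**Proposition 3.** *There is a constant $K$ such that, for all $x,y,z\in S$,*
$$\mathbb E\,\big\|[x,y]+[y,z]+[z,x]\big\|\le K .$$

*Proof.* Put $R=3\delta+1$, $L=100R$ and $p=10^{-N(2L)}$.

**Step 1: a fast segment forces paths to meet.** Let $\gamma$ be a geodesic of length $L$ from $u$ to $v$. Call it *fast* if its edges have weight at most $1.1$ and all other edges of $E_{2L}(u,v)$ have weight at least $1.5$. This event has probability at least $p$. It depends only on edges in the ball of radius $2L$ about $u$.

Suppose that $\gamma$ is fast and that $d(u,u'),d(v,v')\le R$. We claim that $[u',v']$ contains more than half of the edges of $\gamma$.

The weight of $[u',v']$ is at most $1.1L+4R$. Extend it by geodesics to a path from $u$ to $v$, and erase loops. The resulting arc has weight at most $1.1L+8R=1.18L$. Its length is therefore between $L$ and $2L$, and its edges lie in $E_{2L}(u,v)$. If $k$ of them lie on $\gamma$, then
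$$1.5L-0.5k\le1.18L,$$
so $k\ge0.64L$. The extension added at most $2R=0.02L$ edges, which proves the claim.

Hence any two least-weight paths that pass within $R$ of both ends of a fast segment share a vertex of that segment.

**Step 2: a fast segment occurs soon.** By slimness there is a vertex $m$ within $\delta+1$ of all sides of a geodesic triangle with corners $x,y,z$. Fix $m$ and a geodesic $\gamma$ from $m$ to $x$, independently of the weights.

Slimness for bigons shows that $m$ is within $2\delta+1$ of $[x,y]$. Now apply slimness to $\gamma$, a shortest path from $m$ to $[x,y]$, and the corresponding initial part of $[x,y]$. It shows that every vertex of $\gamma$ is within $R$ of $[x,y]$. The same holds for $[x,z]$.

Consider the segments $\gamma_j=\gamma|_{[5jL,\,5jL+L]}$ for $j=0,1,\dots$, as long as they fit in $\gamma$. The events that they are fast are independent, because the balls of radius $2L$ about their initial vertices are disjoint. Let $T$ be the first $j$ for which $\gamma_j$ is fast or does not fit. Then $\mathbb P(T\ge j)\le(1-p)^j$.

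If $\gamma_T$ is fast, Step 1 gives a common vertex $x'$ of $[x,y]$ and $[x,z]$ on $\gamma_T$. Otherwise put $x'=x$. In either case $d(m,x')\le5L(T+1)$, so
$$\mathbb E\,d(m,x')\le5L/p .$$

**Step 3: the legs cancel.** Define $y'$ and $z'$ in the same way. As chains, $[x,y]=[x,x']+[x',y']+[y',y]$, in whichever order $x'$ and $y'$ occur on $[x,y]$. The other two sides split likewise. Thus
$$[x,y]+[y,z]+[z,x]=[x',y']+[y',z']+[z',x'].$$
The right side has norm at most $4\big(d(m,x')+d(m,y')+d(m,z')\big)$. Take $K=60L/p$. ∎

**Expectations are rational chains.** Each random chain averaged below is determined by comparing the weights of finitely many arcs with one another and with finitely many integers. It therefore takes finitely many values. Each value has rational probability, because a rational polytope has rational volume. So its expectation is a finite rational chain. Since the law of the weights is $G$-invariant, taking expectations preserves equivariance.

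## 4. Proof of (1)⇒(2)

**Lemma 4.** *For $a\in S$ and $n\ge1$ there are linear maps $h_a:A_n\to A_{n+1}$ with $h_{ga}g=gh_a$, such that:*

- *$\partial h_az=z$ for every cycle $z$;*
- *if $z$ has mesh at most $r$, then $\|h_az\|\le(n+1)(K+2r)\|z\|$ and $h_az$ has mesh at most $5r+3\delta+3$.*

*Proof.* Write $|v|=d_\omega(a,v)$. For an integer $t\ge0$, let $f_tx$ be the last vertex $v$ of $[a,x]$ with $|v|\le t$. Then $f_0$ is constant, and $f_tx=x$ for $t\ge2d(a,x)$. Put
$$h_a=\mathbb E\sum_{t\ge0}\operatorname{Alt}\circ P_{f_t,f_{t+1}} .$$
The sum is finite on each tuple. For a cycle $z\in A_n$, the prism identity telescopes to $\partial h_az=z$. It suffices to prove the two bounds for a single tuple $(x_0,\dots,x_n)$ of diameter at most $r$.

*Norm.* Fix $i$, and choose any $j\ne i$. The $i$-th prism term at time $t$ survives alternation only if $f_tx_i\ne f_{t+1}x_i$. Since weights are at least 1, these vertices are then the ends of an edge of $[a,x_i]$. Different times give different edges.

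If this edge also lies on $[a,x_j]$, then $f_tx_j=f_tx_i$ and $f_{t+1}x_j=f_{t+1}x_i$. The term then has a repeated entry and vanishes. So the number of surviving terms with index $i$ is at most $\|[a,x_i]-[a,x_j]\|$. By Proposition 3 and the bound $\|[x_i,x_j]\|\le 2r$, this has expectation at most $K+2r$. Now sum over $i$.

*Mesh.* Let $d(x,y)\le r$ and $|t-t'|\le1$. Since
$$\min(t,|x|)-2\le|f_tx|\le\min(t,|x|),$$
the numbers $|f_tx|$ and $|f_{t'}y|$ differ by at most $2r+3$. By slimness, $f_tx$ is within $\delta+r$ of a vertex $u$ of $[a,y]$. Both $u$ and $f_{t'}y$ lie on $[a,y]$, so
$$d(u,f_{t'}y)\le\big||u|-|f_{t'}y|\big|\le2(\delta+r)+2r+3.$$
Hence $d(f_tx,f_{t'}y)\le5r+3\delta+3$. ∎

If $\Gamma$ is locally finite, the simplices of bounded dimension and diameter fall into finitely many orbits. The next lemma is the substitute for fine graphs.

**Lemma 5.** *There is an equivariant chain map $\phi:A_*\to A_*$ with $\phi_0=\mathrm{id}$ and the following property. For fixed $n\ge1$ and $r$, the images of all $n$-simplices of diameter at most $r$ have uniformly bounded norm and are supported on a fixed finite set of orbits of simplices.*

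*Proof.* For a simplex $\sigma$, let $\Gamma_\sigma$ be the union of all geodesics between its vertices. This graph is finite by Lemma 2. For $n\geq1$ we construct $\phi_n\sigma$ so that each simplex in its support has all its vertices in one block of $\Gamma_\sigma$.

Let $\phi_1(x\wedge y)$ be the average of the geodesics from $x$ to $y$.

For $n\ge2$, consider the cycle $z=\phi_{n-1}\partial\sigma$. If $\tau$ is a face of $\sigma$, each block of $\Gamma_\tau$ lies in a block of $\Gamma_\sigma$. Distinct blocks share at most one vertex, so $z$ splits uniquely as $\sum_Bz_B$ over the blocks of $\Gamma_\sigma$, and $\|z\|=\sum_B\|z_B\|$.

Each $z_B$ is a cycle. For $n=2$, this is because $z$ is a combination of circuits of $\Gamma_\sigma$, each lying in one block. For $n\ge3$, it is because the chains $\partial z_B$ have disjoint supports and sum to zero.

Let $b_B\in A_0$ be the average of the vertices of $B$, and put
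$$\phi_n\sigma=\sum_B b_B\wedge z_B .$$
This is alternating and equivariant in $\sigma$. Its boundary is $z$, and its norm is at most $\|z\|$.

Now let $\sigma$ have diameter at most $r$. Induction gives $\|\phi_n\sigma\|\le(n+1)!\,r$. Also, $\Gamma_\sigma$ has at most $k=(n+1)^2N(r)$ edges. A block containing an edge $e$ therefore lies in the union of $e$ and all circuits of length at most $k$ through $e$. This union is finite, and there are finitely many orbits of edges $e$. ∎

We can now prove (2). Define an equivariant chain map $\psi:C_*\to A_*$ by
$$\psi_0=\mathrm{id},\qquad\psi_1(x,y)=\mathbb E[x,y],\qquad\psi_n\sigma=h_{x_0}(\psi_{n-1}\partial\sigma)\quad(n\ge2),$$
where $\sigma=(x_0,\dots,x_n)$.

For $n=2$, the cycle $\psi_1\partial\sigma$ has mesh at most 1 and, by Proposition 3, norm at most $K$. By Lemma 4 and induction, for each $n\ge2$ the chains $\psi_n\sigma$ have uniformly bounded norm and mesh.

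Put $\Theta=\phi\psi:C_*\to C_*$. By Lemma 5, for each $n\ge2$ the chains $\Theta_n\sigma$ have uniformly bounded norm and together involve only finitely many orbits of tuples. The norm of a cochain $c$ is constant on each orbit, so $c\Theta_n$ is bounded.

Finally, $\Theta$ is equivariantly homotopic to the identity. Put $Q_0=0$ and
$$Q_n\sigma=x_0*(\sigma-\Theta\sigma-Q_{n-1}\partial\sigma),$$
where $x_0*$ prepends $x_0$ to each tuple. The chain in parentheses is a cycle by induction, so $\partial Q+Q\partial=\mathrm{id}-\Theta$. For a cocycle $c$ this gives $c-c\Theta=(cQ)\partial$. Thus every class of degree at least 2 has a bounded representative. ∎

## 5. Proof of (3)⇒(1)

Let $Z$ be the space of finitely supported real 1-cycles of $\Gamma$. It is spanned by circuits.

### The norm

We use two families of linear functionals on the 1-chains of $\Gamma$.

For 1-Lipschitz functions $f_1,f_2:S\to\mathbb R$, put
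$$\alpha_{f_1,f_2}(x\wedge y)=\tfrac12\big(f_1(x)+f_1(y)\big)\big(f_2(y)-f_2(x)\big).$$
On a closed path of length $\ell$ its absolute value is at most $\ell^2$, since subtracting a constant from $f_1$ does not change the value.

Let $d_G$ be the word metric. For a cone vertex $v$ and $g\in G$, put $\beta_{v,g}(v\wedge g')=d_G(g,g')$ on the edges at $v$, and let $\beta_{v,g}$ vanish on all other edges. On a circuit passing through $g_1,v,g_2$ consecutively, its absolute value is at most $d_G(g_1,g_2)$. Equality holds for $g=g_1$.

Both families are $G$-invariant and bounded on each circuit. Hence
$$\|z\|_*=\|z\|+\sup_{f_1,f_2}|\alpha_{f_1,f_2}(z)|+\sup_{v,g}|\beta_{v,g}(z)|$$
is a finite invariant norm on $Z$.

### Applying the hypothesis

Choose an equivariant map $q_0$ from $S^2$ to the 1-chains of $\Gamma$ with $\partial q_0(x,y)=y-x$. To do so, put $q_0(x,x)=0$. For one pair of distinct vertices in each orbit, average a connecting path over the stabilizer of the pair, and extend equivariantly. These stabilizers are finite by almost malnormality.

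Then $q_0\partial$ is a 2-cocycle with values in $(Z,\|\cdot\|_*)$. By (3), there is a $Z$-valued 1-cochain $u$ such that $q\partial$ is bounded, where $q=q_0-u$.

For a closed edge path $\gamma=(x_0,\dots,x_\ell=x_0)$, telescoping gives
$$\gamma=\sum_{i<\ell}\big(x_i\wedge x_{i+1}-q(x_i,x_{i+1})\big)+\sum_{i<\ell}q\partial(x_0,x_i,x_{i+1}).$$
All summands lie in $Z$. Those in the first sum belong to finitely many orbits, and those in the second are uniformly bounded. So there is a constant $M\ge1$ with
$$\|\gamma\|_*\le M\ell\quad\text{for every closed path $\gamma$ of length }\ell.\tag{$*$}$$

### Fineness

Apply $(*)$ and the functionals $\beta$ to a circuit of length $\ell$. Successive vertices of $G$ on it are at word distance at most $M\ell$. So all its vertices in $G$ lie within word distance $M\ell^2$ of one another.

Word balls are finite, vertices in $G$ have finite degree, and every edge has an endpoint in $G$. Thus only finitely many circuits of length $\ell$ contain a given edge.

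### Hyperbolicity

We follow the usual proof of the Morse lemma, with $(*)$ in place of hyperbolicity.

**Claim.** *If a 3-quasigeodesic $\eta$ and a geodesic $\gamma$ both run from $a$ to $b$, then every vertex of $\eta$ is within $168M+3$ of $\gamma$.*

Choose a vertex $w$ of $\gamma$ maximizing $D=d(w,\eta)$. Let $a'$ and $b'$ be the vertices of $\gamma$ at distance $2D$ before and after $w$, stopping at $a$ or $b$ if it is reached first. Join each of them by a shortest path to $\eta$.

The feet of these two paths are at most $6D$ apart. Together with the intervening parts of $\gamma$ and $\eta$, the two paths therefore form a closed path of length at most $4D+2D+18D=24D$.

Take
$$f_1=\max\big(0,D-d(w,\cdot)\big),\qquad f_2=d(a,\cdot).$$
Then $f_1$ vanishes on $\eta$ and on the two connecting paths. The part of $\gamma$ from $a'$ to $b'$ extends at least $D$ on either side of $w$, and $f_2$ increases by 1 along each of its edges. So $\alpha_{f_1,f_2}$ takes the value $D^2$ on the closed path. By $(*)$, $D\le24M$.

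Now split $\eta$ at any vertex $v$ into an initial part $\eta_1$ and a final part $\eta_2$. Take the last vertex of $\gamma$ within $D$ of $\eta_1$. Either it or its successor is within $D$ of $\eta_2$. This gives $v_i\in\eta_i$ with $d(v_1,\gamma)\le D$ and $d(v_1,v_2)\le2D+1$. Hence
$$d(v,\gamma)\le3(2D+1)+D\le168M+3,$$
which proves the claim.

Finally, take a geodesic triangle with corners $a,b,c\in S$. Let $m$ be a vertex of the side $ab$ nearest to $c$. Follow that side from $a$ to $m$, and continue along a geodesic to $c$.

This path is a 3-quasigeodesic. Indeed, for $x$ on its first part and $y$ on its second we have $d(y,m)\le d(y,x)$, and so $d(x,m)+d(m,y)\le3d(x,y)$.

By the claim, the segment $am$ lies within $168M+3$ of the side $ac$. In the same way, $mb$ lies within that distance of $bc$. So $\Gamma$ is hyperbolic, and Theorem 1 is proved. ∎

## 6. Relative amenability

Let $G$ now be any group, with families $\mathcal F\subset\mathcal G$, and put $X=G/\mathcal F\subset Y=G/\mathcal G$. Restriction of cochains induces the canonical map $H^n_{\mathcal G,b}\to H^n_{\mathcal F,b}$.

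A group $H$ is *amenable relative to* a set $\mathcal K$ of its subgroups if $\coprod_{L\in\mathcal K}H/L$ has an $H$-invariant mean. Write $\mathcal F|_H=\{L\cap H:L\in\mathcal F\}$, write $V^\#$ for the dual of $V$, and let $\varepsilon_x$ be evaluation at $x$. The *Johnson cocycle* on $X$ is $J(x,x')=\varepsilon_{x'}-\varepsilon_x$. It takes values in $(\ell^\infty(X)/\mathbb R)^\#$.

**Theorem 6** ([Li, Theorem 4.5]). *The following are equivalent.*

- (a) *Every $H\in\mathcal G$ is amenable relative to $\mathcal F|_H$.*
- (b) *$H^n_{\mathcal G,b}(G;V^\#)\to H^n_{\mathcal F,b}(G;V^\#)$ is an isomorphism for all normed $\mathbb RG$-modules $V$ and all $n\ge0$.*
- (c) *The same holds for $n=1$.*
- (d) *The class $[J]$ lies in the image of the canonical map.*

*Proof.* The $H$-sets $X$ and $H/(\mathcal F|_H)$ map equivariantly to each other. So (a) says that the stabilizer of each $y\in Y$ fixes a mean on $X$.

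(a)⇒(b). Choose means $\mu_y$ on $X$ equivariantly in $y\in Y$, with $\mu_x=\varepsilon_x$ for $x\in X$.

A bounded $V^\#$-valued cochain extends to tuples of means: evaluate it on a vector of $V$, and integrate the variables one at a time, from last to first. This extension preserves equivariance and norm. It commutes with the coboundary because means have total mass 1.

Thus
$$(Ic)(y_0,\dots,y_n)=c(\mu_{y_0},\dots,\mu_{y_n})$$
defines a cochain map with $\operatorname{res}\circ I=\mathrm{id}$. Regard $\varepsilon$ and $\mu$ as $G$-maps from $Y$ to the set of means on $Y$. The prism (P) for these two maps gives a bounded homotopy between $I\circ\operatorname{res}$ and the identity.

(b)⇒(c)⇒(d) is immediate.

(d)⇒(a). Write $J=c|_X+u\partial$, where $c$ is a bounded 1-cocycle on $Y$ and $u$ is a 0-cochain on $X$. For $y\in Y$ and $x\in X$, put
$$m_y=\varepsilon_x-u(x)-c(y,x)\in\ell^\infty(X)^\#.$$
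Since $c(y,x')-c(y,x)=c(x,x')$, this does not depend on $x$. It is therefore fixed by the stabilizer of $y$, and $m_y(1)=1$. View $m_y$ as a bounded finitely additive measure. Its total variation, normalized to have mass 1, is the required mean. ∎

If $\mathcal G$ consists of all subgroups, then $Y$ has a fixed point, so its bounded cohomology vanishes in positive degrees by Section 2. This gives [Li, Theorem 1.3]. Taking $\mathcal F=\{1\}$ gives [Li, Theorem 1.5].
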